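# Factorization algebras glue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that factorization algebras on a locally compact Hausdorff space form a sheaf of symmetric monoidal ∞-categories, with no local constancy or constructibility assumption. The coefficients may lie in any compactly assembled ∞-category, such as chain complexes, spectra or spaces. For general presentable coefficients the statement is false. We also determine the exact form of Dunn additivity for arbitrary factorization algebras, prove that Weiss descent implies Weiss hyperdescent in finite dimensions, and deduce Ginot's additivity conjecture for all topologically conical spaces.

## 1. Introduction

All topological spaces are Hausdorff, and LCH means locally compact Hausdorff. Write $O(X)$ for the poset of open subsets of $X$. A *sieve* is a nonempty downward closed subset of $O(X)$. A sieve $\sigma\subseteq O(U)$ is a *Weiss sieve on $U$* if every finite subset of $U$ lies in a member of $\sigma$. A functor $F$ on $O(X)$ is a *Weiss cosheaf* if $\operatorname{colim}_\sigma F\simeq F(U)$ for all such $\sigma$ and $U$.

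Let $\mathcal V$ be a presentably symmetric monoidal ∞-category. The operad $\mathrm{Disj}_X$ has the open sets as colours, with one operation $(U_i)\to U$ when the $U_i$ are pairwise disjoint subsets of $U$. A *factorization algebra* is a $\mathrm{Disj}_X$-algebra in $\mathcal V$ that is a Weiss cosheaf and is *multiplicative*: the maps $\mathbb 1\to F(\emptyset)$ and $F(U)\otimes F(V)\to F(U\sqcup V)$ are equivalences. These form an ∞-category $\mathrm{Fact}(X)$. This is the notion of Costello–Gwilliam [CG], in the form used in [KSW] and [CŠ].

### Previous results

*Gluing.* Locally constant factorization algebras glue along open covers (Matsuoka [M]). So do constructible ones on conically smooth spaces with "enough good disks" (Karlsson–Scheimbauer–Walde [KSW]); Carmona–Švraka [CŠ] give another proof for manifolds with corners. The general case is described in [KSW] as "widely expected (and sometimes claimed)" but unproved, and in [CŠ] as "an important open problem".

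*Additivity.* Extending the Dunn–Lurie theorem [HA, 5.1.2.2], Ginot [G] proved additivity for locally constant factorization algebras and conjectured it for stratified spaces. The conjecture was proved for manifolds with corners in [CŠ]. The conically smooth case is due to Švraka; it is announced in [CŠ], and her thesis is reported on in [SSS]. Without constructibility, additivity theorems are given by Berry [B], for a hypercover variant of Weiss descent, and by Ayala–Berry [AB].

*Hyperdescent.* The two variants of Weiss descent are kept distinct in [KSW]. For isotopy-invariant functors on manifolds, see [A].

### New results

A presentable ∞-category is *compactly assembled* if it is a retract, via colimit-preserving functors, of a compactly generated one. Examples are spaces, spectra, $\mathrm{Cat}_\infty$, the derived category $D(k)$ of a ring, and every dualizable stable ∞-category.

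**Theorem A (gluing).** *Let $X$ be LCH and $\mathcal V$ compactly assembled. Factorization algebras are closed under pointwise tensor product, and $U\mapsto\mathrm{Fact}(U)$ is a sheaf of symmetric monoidal ∞-categories on $X$.*

A *bialgebra* is an object $F(U,V)$ of $\mathrm{Alg}_{\mathrm{Disj}_X}(\mathrm{Alg}_{\mathrm{Disj}_Y}(\mathcal V))$. Let $\mathrm{Fact}(X;\mathrm{Fact}(Y))$ consist of the bialgebras that are factorization algebras in each variable separately. Call $F$ *jointly Weiss* if it is a Weiss cosheaf on $X\sqcup Y$, using $O(X\sqcup Y)=O(X)\times O(Y)$.

**Theorem B (additivity).** *Let $X,Y$ be LCH and $\mathcal V$ compactly assembled. Restriction to rectangles,*
$$\mathrm{Fact}(X\times Y)\to\mathrm{Fact}(X;\mathrm{Fact}(Y)),$$
*is fully faithful. Its essential image consists of the jointly Weiss objects.*

**Theorem C (hyperdescent).** *Let $X$ be an LCH space covered by second countable open sets of finite covering dimension. A map of space-valued Weiss sheaves on $X$ is an equivalence if it is so on the stalks $E_S=\operatorname{colim}_{U\supseteq S}E(U)$ at all finite sets $S$.*

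*Consequently, let $F$ be a Weiss cosheaf with values in any cocomplete ∞-category. Let $u:\mathcal J\to O(U)$ be a functor such that $\{j: S\subseteq u(j)\}$ is weakly contractible for each finite $S\subseteq U$. Then $\operatorname{colim}F\circ u\simeq F(U)$.*

Section 7 recalls conical spaces, which carry no smooth structure. It also defines the ∞-category $\mathrm{Fact}^c(X)$ of constructible factorization algebras and the ∞-operad $\mathbb E_X$ of disks in $X$.

**Theorem D.** *Let $X$ be a conical space.*

1. *For every $\mathcal V$, $\mathrm{Fact}^c(X)\simeq\mathrm{Alg}_{\mathbb E_X}(\mathcal V)$, and $\mathrm{Fact}^c$ is a sheaf on $X$.*
2. *If $Y$ is LCH and $\mathcal V$ is compactly assembled, the factorization algebras on $X\times Y$ that are constructible along $X$ form the ∞-category $\mathrm{Alg}_{\mathbb E_X}(\mathrm{Fact}(Y))$.*
3. *If $Y$ is conical, then $\mathbb E_X\otimes\mathbb E_Y\simeq\mathbb E_{X\times Y}$, and $\mathrm{Fact}^c(X\times Y)\simeq\mathrm{Fact}^c(X;\mathrm{Fact}^c(Y))$ for every $\mathcal V$.*

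Part 1 removes the smoothness and good-disk hypotheses from the gluing theorem of [KSW]. Part 3 is Ginot's conjecture in the topological setting. Part 2 says in particular that a factorization algebra on $\mathbb R^n\times Y$ which is locally constant along $\mathbb R^n$ is an $\mathbb E_n$-algebra in $\mathrm{Fact}(Y)$.

**Theorem E (sharpness).** *Let $k$ be a field.*

1. *There is a stable $k$-linear $\mathcal V$ for which both assertions of Theorem A fail on $\mathbb R$.*
2. *For $\mathcal V=D(k)$, and for spaces, $\mathrm{Fact}(\mathbb R^2)\to\mathrm{Fact}(\mathbb R;\mathrm{Fact}(\mathbb R))$ is not essentially surjective.*

By Theorem C, part 2 holds for the hypercover variant too. So in general additivity statements such as those of [B, AB], descent must be understood jointly in the two variables.

The main new tool is a Künneth theorem for Weiss cosheaves (Theorem 3.1).

## 2. Preliminaries

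Recall that right adjoints are cofinal, and that a nonempty category with binary products is weakly contractible.

**Lemma 2.1.** *Let $F$ be a Weiss cosheaf and $\mathcal T$ a category with binary products. Let $u:\mathcal T\to O(U)$ take products to intersections. If every finite subset of $U$ lies in some $u(t)$, then $\operatorname{colim}F\circ u\simeq F(U)$.*

*Proof.* The image of $u$ generates a Weiss sieve $\sigma$. For $W\in\sigma$, the category $\{t:W\subseteq u(t)\}$ is nonempty and has binary products. So $\mathcal T\to\sigma$ is cofinal. ∎

Hence Weiss cosheaves are stable under pushforward $F\mapsto F\circ f^{-1}$ along continuous maps. In particular $F(-\cap A)$ is a Weiss cosheaf for $A$ open. Constant functors and pointwise colimits of Weiss cosheaves are also Weiss cosheaves.

**Lemma 2.2.** *Let $L:\mathcal I\to\mathcal J$ have a right adjoint $R$, and let $G$ be a functor on $\mathcal J$ inverting the counit. Then $\operatorname{colim}GL\simeq\operatorname{colim}G$.*

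*Proof.* In $\operatorname{colim}GLR\to\operatorname{colim}GL\to\operatorname{colim}G$, the first map is an equivalence by cofinality. The composite is induced by the counit. ∎

We regard $\mathrm{Fin}_*$ as finite sets with partial maps. Write $\mathcal V^\bullet:M\mapsto\mathcal V^M$ for the functor classifying $\mathcal V^\otimes\to\mathrm{Fin}_*$. We use three facts from [GHN, §§4–7].

* The Grothendieck construction preserves colimits.
* The free cocartesian fibration on $\mathcal C\to\mathrm{Fin}_*$ has fibres $\mathcal C\times_{\mathrm{Fin}_*}(\mathrm{Fin}_*)_{/M}$.
* For $P,Q:\mathrm{Fin}_*\to\mathrm{Cat}_\infty$, the ∞-category $\mathrm{Nat}(P,Q)$ is the end $\lim_{M\to N}\mathrm{Fun}(P(M),Q(N))$, a limit over the twisted arrow category.

For a sieve $\mathcal U\subseteq O(X)$, let $\mathrm{Disj}_{\mathcal U}$ be the full suboperad on $\mathcal U$. Let $D_{\mathcal U}(M)$ be the poset of $M$-tuples $d$ of pairwise disjoint open sets whose union $|d|$ belongs to $\mathcal U$. Taking unions makes $D_{\mathcal U}$ a functor on $\mathrm{Fin}_*$. Its Grothendieck construction is a full subcategory $\mathcal D_{\mathcal U}\subseteq\mathrm{Disj}_{\mathcal U}^\otimes$. For $\mathcal U=O(X)$ we write $D_X$ and $\mathcal D_X$.

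**Lemma 2.3.** *Restriction identifies $\mathrm{Disj}_{\mathcal U}$-algebras with the functors $\mathcal D_{\mathcal U}\to\mathcal V^\otimes$ over $\mathrm{Fin}_*$ that preserve inert morphisms. The analogous statement holds for bialgebras and $\mathcal D_X\times\mathcal D_Y$. Multiplicative algebras on $X$ correspond to $\mathrm{Nat}(D_X,\mathcal V^\bullet)$.*

*Proof.* The subcategory $\mathcal D_{\mathcal U}$ contains all colours. It is closed under targets of inert maps and sources of active maps. So it is an approximation in the sense of [HA, 2.3.3.6], and [HA, 2.3.3.23(1)] gives the first claim for every target ∞-operad.

Thus the inclusion is a weak equivalence of ∞-preoperads. The product of preoperads preserves these [HA, 2.2.5.7], which gives the second claim. Finally, multiplicativity says exactly that active cocartesian morphisms of $\mathcal D_X$ are preserved as well. ∎

We also use operadic left Kan extension [HA, 3.1.3.5]. For a full suboperad $\iota:\mathcal P\subseteq\mathrm{Disj}_X$, restriction of algebras has a fully faithful left adjoint, given by
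$$\iota_!F(W)=\operatorname*{colim}_{(U_i)\in\mathcal P(W)}\bigotimes_iF(U_i).\tag{1}$$
Here $\mathcal P(W)$ is the category of finite tuples of pairwise disjoint colours of $\mathcal P$ contained in $W$. Its morphisms are the maps $\alpha$ of index sets with $U_i\subseteq U'_{\alpha(i)}$.

## 3. The Künneth theorem

**Theorem 3.1.** *Let $\otimes:\mathcal C\times\mathcal C'\to\mathcal E$ be a functor of presentable ∞-categories that preserves colimits in each variable, with $\mathcal C$ and $\mathcal C'$ compactly assembled. Let $F:O(X)\to\mathcal C$ and $G:O(Y)\to\mathcal C'$ be Weiss cosheaves, with $Y$ LCH. Then $(U,V)\mapsto F(U)\otimes G(V)$ is a Weiss cosheaf on $X\sqcup Y$.*

This does not follow from descent in each variable separately, as §8 shows.

*Proof.* **Reduction.** Write $\mathcal C,\mathcal C'$ as retracts of compactly generated $\mathcal C_1,\mathcal C_1'$. The pairing then factors through the universal pairing into $\mathcal C_1\otimes\mathcal C'_1$, which is compactly generated [HA, 5.3.2.11]. Colimit-preserving functors preserve Weiss cosheaves. So we may assume that $\mathcal C,\mathcal C',\mathcal E$ are compactly generated. Open subsets of $Y$ are LCH, so it suffices to treat a Weiss sieve $\mathcal W\subseteq O(X)\times O(Y)$ on the whole of $X\sqcup Y$.

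**Carriers.** For a sieve $\sigma\subseteq O(X)$ put
$$F_\sigma=\operatorname*{colim}_{A\in\sigma}F(-\cap A),\qquad\text{so that}\qquad F_\sigma(U)=\operatorname*{colim}_{\sigma\cap O(U)}F.$$
Call $\sigma\subseteq\sigma'$ *dense* if every finite subset of a member of $\sigma'$ lies in a member of $\sigma$. In that case $F|_{\sigma'}$ is left Kan extended from $\sigma$, so $F_\sigma\simeq F_{\sigma'}$. Also, $\sigma\mapsto F_\sigma$ takes directed unions to colimits.

Fix a map $s:P\to F$ with $P$ compact in $\mathrm{Fun}(O(X),\mathcal C)$. Say that $\sigma$ *carries* $s$ if $s$ factors through $F_\sigma\to F$. The sieve $O(X)$ carries $s$, and we have two rules:

* If $\sigma'$ carries $s$, so does every dense subsieve.
* If a directed union of sieves carries $s$, so does one of them.

In particular, every sieve that carries $s$ has a finitely generated subsieve that carries $s$. Fix likewise $t:Q\to G$ with $Q$ compact.

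**Claim.** *There are sieves $\sigma$ carrying $s$ and $\tau$ carrying $t$ with $\sigma\times\tau\subseteq\mathcal W$.*

The relatively compact open sets form a directed Weiss sieve on $Y$. So $O(Y_0)$ carries $t$ for some open $Y_0$ with compact closure $L$.

Call $A\in O(X)$ *$n$-good* if every $T\subseteq L$ with $|T|\le n$ has a neighbourhood $B$ with $(A,B)\in\mathcal W$. The $n$-good sets form a Weiss sieve $\gamma_n$ on $X$. This is clear if $L$ is empty. Otherwise let $S\subseteq X$ be finite. For each $y\in L^n$, choose $(A_y,B_y)\in\mathcal W$ with $S\subseteq A_y$ and $y\in B_y^n$. Finitely many of the $B_y^n$ cover $L^n$, and the intersection of the corresponding $A_y$ is an $n$-good neighbourhood of $S$.

Put $\sigma_0=O(X)$. The sieve $\sigma_{n-1}\cap\gamma_n$ is dense in $\sigma_{n-1}$. So we can inductively choose finitely generated sieves
$$\sigma_n\subseteq\sigma_{n-1}\cap\gamma_n$$
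that all carry $s$. For $n\ge1$ put
$$\tau_n=\{B\in O(Y_0):\sigma_n\times\{B\}\subseteq\mathcal W\}.$$
These sieves increase with $n$. Since $\sigma_n$ is generated by finitely many $n$-good sets, every $T\subseteq Y_0$ with $|T|\le n$ lies in a member of $\tau_n$. Hence $\bigcup_n\tau_n$ is dense in $O(Y_0)$, and some $\tau_n$ carries $t$. The pair $(\sigma_n,\tau_n)$ proves the claim.

**Conclusion.** For arbitrary functors $P,Q$, consider the arrow
$$\Theta(P,Q)=\Big[\operatorname*{colim}_{(A,B)\in\mathcal W}P(A)\otimes Q(B)\longrightarrow P(X)\otimes Q(Y)\Big].$$
As a functor to the arrow category of $\mathcal E$, $\Theta$ preserves colimits in each variable.

If $(A_0,B_0)\in\mathcal W$, then $\Theta(F(-\cap A_0),G(-\cap B_0))$ is invertible, because intersection is a right adjoint $\mathcal W\to O(A_0)\times O(B_0)$. Hence $\Theta(F_\sigma,G_\tau)$ is invertible whenever $\sigma\times\tau\subseteq\mathcal W$.

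Both functor categories are compactly generated. So $\Theta(F,G)$ is a filtered colimit of arrows $\Theta(P,Q)$ with $P,Q$ compact. By the claim, each map $\Theta(P,Q)\to\Theta(F,G)$ factors through an invertible arrow.

Let $c\in\mathcal E$ be compact and $n\geq0$. Every map of arrows from $S^{n-1}\to *$ to $\mathrm{Map}(c,\Theta(F,G))$ factors through some $\mathrm{Map}(c,\Theta(P,Q))$, and hence through an invertible arrow. It therefore has a diagonal filler. So $\mathrm{Map}(c,\Theta(F,G))$ is invertible for all compact $c$, and $\Theta(F,G)$ is invertible. ∎

Pushing forward along the fold map $X\sqcup X\to X$ gives the following.

**Corollary 3.2.** *If $X$ is LCH and $\mathcal V$ is compactly assembled, finite pointwise tensor products of Weiss cosheaves on $X$ are Weiss cosheaves.* ∎

Theorems A and B use the hypothesis on $\mathcal V$ only through this corollary. They therefore also hold whenever $\mathcal V$ has a jointly conservative family of colimit-preserving symmetric monoidal functors to compactly assembled targets.

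## 4. Gluing

The next proposition follows the extension steps of [KSW].

**Proposition 4.1.** *Let $X$ and $\mathcal V$ be arbitrary, and let $\mathcal U$ be a sieve covering $X$. Then $\mathrm{Fact}(X)\to\lim_{U\in\mathcal U^{op}}\mathrm{Fact}(U)$ is fully faithful. An object $F$ of the limit lies in the essential image provided that $\bigotimes_iF(-\cap U_i)$ is a Weiss cosheaf for all pairwise disjoint $U_1,\dots,U_n\in\mathcal U$.*

*Proof.* A chain $d_0\le\dots\le d_r$ in $D_{\mathcal U}(M)$ lies in $D_U(M)$ exactly when $U\supseteq|d_r|$. These $U\in\mathcal U$ form a poset with a least element. Computing on nerves, we get $D_{\mathcal U}=\operatorname{colim}_{U\in\mathcal U}D_U$, and hence $\mathcal D_{\mathcal U}=\operatorname{colim}\mathcal D_U$.

Every inert morphism of $\mathcal D_{\mathcal U}$ lies in some $\mathcal D_U$. By Lemma 2.3, $\lim\mathrm{Fact}(U)$ is therefore the ∞-category of $\mathrm{Disj}_{\mathcal U}$-algebras that restrict to factorization algebras on each $U\in\mathcal U$.

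Let $F$ be such an algebra. Put $G=\iota_!F$ as in (1), with $\mathcal P=\mathrm{Disj}_{\mathcal U}$. For disjoint $W_1,W_2$, the concatenation functor
$$\mathcal P(W_1)\times\mathcal P(W_2)\to\mathcal P(W_1\sqcup W_2)$$
has right adjoint $(U_i)\mapsto((U_i\cap W_1)_i,(U_i\cap W_2)_i)$. The counit is inverted because $F$ is multiplicative on each $U_i$. Lemma 2.2 gives $G(W_1)\otimes G(W_2)\simeq G(W_1\sqcup W_2)$. Also $G(\emptyset)=F(\emptyset)=\mathbb 1$. So $G$ is multiplicative.

Let $\mathcal U^\sqcup$ consist of the finite disjoint unions of members of $\mathcal U$. It is a Weiss sieve on $X$, since $X$ is Hausdorff. Kan extending (1) along the union functor $\mathcal P(W)\to\mathcal U^\sqcup\cap O(W)$ gives
$$G\simeq\operatorname*{colim}_{W'\in\mathcal U^\sqcup}G(-\cap W').\tag{2}$$
For $W'=\bigsqcup U_i$ we have $G(-\cap W')\simeq\bigotimes F(-\cap U_i)$. Under the stated proviso, $G$ is therefore a colimit of Weiss cosheaves. It is then a factorization algebra extending $F$.

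Finally, let $H\in\mathrm{Fact}(X)$. The counit $\iota_!\iota^*H\to H$ is an equivalence on $\mathcal U$, and so on $\mathcal U^\sqcup$ by multiplicativity. It is an equivalence everywhere by (2) and Weiss descent for $H$. This gives full faithfulness. ∎

**Proof of Theorem A.** By Corollary 3.2, factorization algebras are closed under tensor product and the proviso of Proposition 4.1 always holds. Restriction functors are symmetric monoidal, and $\mathrm{Fact}(\emptyset)$ is contractible. ∎

## 5. Additivity

We prove Theorem B. Put $Z=X\times Y$. By Lemma 2.1, the restriction of a factorization algebra on $Z$ is jointly Weiss, and jointly Weiss functors are Weiss in each variable.

### Step 1: the wreath product

As in [HA] and [CŠ], we use $\mathrm{Wr}=\mathrm{Disj}_X^\otimes\wr\mathrm{Disj}_Y^\otimes$. An object $w$ is a map of finite sets $p:K\to I$ with open sets $(U_i)_{i\in I}$ of $X$ and $(V_k)_{k\in K}$ of $Y$. It lies over $K\in\mathrm{Fin}_*$.

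A morphism consists of a morphism $(U_i)\to(U'_{i'})$ of $\mathrm{Disj}_X^\otimes$ over some $\alpha$, together with a morphism $(V_k)_{pk=i}\to(V'_{k'})_{p'k'=\alpha i}$ of $\mathrm{Disj}_Y^\otimes$ for each $i\in\operatorname{dom}\alpha$. It is inert if all of these are inert. We write $\beta$ for the resulting partial map from $K$ to $K'$.

By [HA, 2.4.4.3], restriction along $\mathrm{Disj}_X^\otimes\times\mathrm{Disj}_Y^\otimes\to\mathrm{Wr}$ identifies inert-preserving functors $\mathrm{Wr}\to\mathcal V^\otimes$ over $\mathrm{Fin}_*$ with bialgebras. Let $\mathcal A$ be the full subcategory of those whose bialgebra is jointly Weiss and multiplicative in each variable.

Let $\mathrm{Wr}^d\subseteq\mathrm{Wr}$ be the full subcategory where the $U_i$ are pairwise disjoint and the $V_k$ are pairwise disjoint within each fibre of $p$. We have functors
$$\mathcal D_X\times\mathcal D_Y\to\mathrm{Wr}^d\to\mathrm{Wr}\to\mathrm{Disj}_Z^\otimes,$$
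the last being $w\mapsto(U_{pk}\times V_k)_k$. They induce
$$\mathrm{Fact}(Z)\xrightarrow{a}\mathcal A\xrightarrow{b}\mathrm{Fun}_{\mathrm{Fin}_*}(\mathrm{Wr}^d,\mathcal V^\otimes)\xrightarrow{c}\mathrm{Fun}_{\mathrm{Fin}_*}(\mathcal D_X\times\mathcal D_Y,\mathcal V^\otimes).$$
By Lemma 2.3, $cb$ is fully faithful. We will prove:

$(\ast)$ *The functor $ba$ is fully faithful, and its essential image $\mathcal B$ contains $b(\mathcal A)$.*

Granting this, $b:\mathcal A\to\mathcal B$ has the right inverse $a(ba)^{-1}$ and the left inverse $(cb)^{-1}c$. So $b$ and then $a$ are equivalences, which is Theorem B.

### Step 2: reduction to diagrams in $\mathcal V$

Let $R(M)$ be the category of pairs $(w,\gamma)$, with $w\in\mathrm{Wr}^d$ and $\gamma$ a partial map from $K$ to $M$. Define $u:R\to D_Z$ by
$$u(w,\gamma)=\Big(\bigcup_{\gamma k=m}U_{pk}\times V_k\Big)_{m\in M}.$$
By §2, $ba$ is the restriction to $\mathrm{Fact}(Z)$ of
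$$u^*:\lim_{M\to N}\mathrm{Fun}(D_Z(M),\mathcal V)^N\longrightarrow\lim_{M\to N}\mathrm{Fun}(R(M),\mathcal V)^N.$$

Let $\mathcal K(M)\subseteq\mathrm{Fun}(D_Z(M),\mathcal V)$ consist of the functors that are Weiss cosheaves on every slice $D_Z(M)_{/d}=O(|d|)$. The categories $\mathcal K(M)^N$ form a subdiagram of the left-hand diagram. Indeed, on slices the transition functors in $M$ are pushforwards along open inclusions, and those in $N$ are tensor products, to which Corollary 3.2 applies. The limit of this subdiagram is $\mathrm{Fact}(Z)$.

Thus $(\ast)$ follows from two assertions, for each $M$:

(i) $u^*:\mathcal K(M)\to\mathrm{Fun}(R(M),\mathcal V)$ is fully faithful.

(ii) For $F\in\mathcal A$ and $M'\subseteq M$, its essential image contains the component of $b(F)$ given by
$$G(w,\gamma)=\bigotimes_{\gamma k\in M'}F(U_{pk},V_k).$$

Let $\mathcal T\subseteq R(M)$ be the full subcategory where $\gamma$ is everywhere defined and $p$ is surjective. Deleting the $k$ outside $\operatorname{dom}\gamma$ is a reflection of $R(M)$ onto a full subcategory. Deleting the $i$ outside $p(K)$ is a coreflection of that subcategory onto $\mathcal T$.

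Both $u$ and $G$ invert the unit of the first, which is inert. They also invert the counit of the second, which has an inert retraction over $\mathrm{id}_K$. So $u$ and $G$ factor through the resulting localization $R(M)\to\mathcal T$, and we may replace $R(M)$ by $\mathcal T$ in (i) and (ii).

In $\mathcal T$, the maps $\alpha$ and $\beta$ of every morphism are everywhere defined. The category $\mathcal T$ has binary products: use the index set $K\times_MK'$, its image in $I\times I'$, and intersections of the open sets. The functor $u$ takes these products to intersections. Moreover, every finite subset of $|d|$ lies in $|u(t)|$ for some $t$ with $u(t)\le d$. To see this, separate its projection to $X$ by small disjoint open sets, and then separate the points in each fibre.

Put $\mathcal T_d=\{t:u(t)\le d\}$. For $H\in\mathcal K(M)$, Lemma 2.1 gives
$$u_!u^*H(d)=\operatorname*{colim}_{\mathcal T_d}H\circ u\simeq H(d).$$
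This proves (i).

### Step 3: two properties of $G$

**(a)** *$G$ inverts every morphism $t\to t'$ with $u(t)=u(t')$.*

Fix $k'\in K'$ with rectangle $U'\times V'$. This rectangle is the disjoint union of the $U_{pk}\times V_k$ with $\beta k=k'$. In $\mathrm{Wr}$, factor the morphism through the object with open sets $U_i$ and second index set $I\times_{I'}K'$. This shows that the $k'$-component of its image under $F$ is the composite
$$\bigotimes_{\alpha i=p'k'}\ \bigotimes_{pk=i,\ \beta k=k'}F(U_i,V_k)\to\bigotimes_{\alpha i=p'k'}F(U_i,V')\to F(U',V').$$
If $V'=\emptyset$, both maps are equivalences, since $F(-,\emptyset)$ is the unit algebra. Otherwise $U'=\bigsqcup U_i$, so the second map is an equivalence. For each $i$, either $U_i=\emptyset$ and $F(U_i,-)$ is the unit algebra, or $V'$ is the disjoint union of the $V_k$ that occur. So the first map is an equivalence too.

**(b)** *Let $t\in\mathcal T$, and let $\Sigma\subseteq\mathcal T$ be a full subcategory closed under sources of morphisms. Suppose every finite subset of $|u(t)|$ lies in $|u(s\times t)|$ for some $s\in\Sigma$. Then the map*
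$$\theta_t:\operatorname*{colim}_{s\in\Sigma}G(s\times t)\to G(t)$$
*is an equivalence.*

The functor $s\mapsto s\times t$ is a right adjoint $\Sigma\to\Sigma_{/t}$. So the source of $\theta_t$ is $\operatorname{colim}_{\Sigma_{/t}}G$, and $\theta_{t'}$ is an equivalence for all $t'\in\Sigma$. It is also an equivalence whenever $u(t')\le u(s_0)$ for some $s_0\in\Sigma$, because (a) then identifies $\theta_{t'}$ with $\theta_{s_0\times t'}$.

Write $t=(U_i,V_k)$, and form the abstract disjoint union $T=\coprod_iU_i\sqcup\coprod_kV_k$. This is an LCH space. An open subset $\Omega=(A_i,B_k)$ of $T$ defines an object $t_\Omega\in\mathcal T$ with the same index sets as $t$.

The functors $\Omega\mapsto G(t_\Omega)$ and $\Omega\mapsto G(s\times t_\Omega)$ are finite tensor products of functors of the form
$$\Omega\mapsto F(A_{pk}\cap U',B_k\cap V').$$
These are Weiss cosheaves on $T$ because $F$ is jointly Weiss. By Corollary 3.2, $\Omega\mapsto\theta_{t_\Omega}$ is a map of Weiss cosheaves on $T$.

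A finite subset $(S_i,S'_k)$ of $T$ determines the finite subset $\bigcup_kS_{pk}\times S_k'$ of $|u(t)|$. This lies in some $|u(s_0\times t)|$ with $s_0\in\Sigma$. Then $u(t_\Omega)\le u(s_0)$ for a small enough neighbourhood $\Omega$ of $(S_i,S'_k)$. So $\theta_{t_\Omega}$ is an equivalence for all $\Omega$ in a Weiss sieve on $T$, and hence for $\Omega=T$. This proves (b).

### Step 4: proof of (ii)

Put $H=u_!G$, so that $H(d)=\operatorname{colim}_{\mathcal T_d}G$. The forgetful functor $\mathcal T_{/t}\to\mathcal T_{u(t)}$ has right adjoint $s\mapsto s\times t$, and $G$ inverts the counit by (a). Lemma 2.2 gives $G\simeq u^*H$.

Let $\sigma$ be a Weiss sieve on $|d|$, and put $\Sigma=\{s\in\mathcal T_d:|u(s)|\in\sigma\}$. By (b), $G|_{\mathcal T_d}$ is left Kan extended from $\Sigma$. Therefore
$$\operatorname*{colim}_\sigma H\simeq\operatorname*{colim}_\Sigma G\simeq\operatorname*{colim}_{\mathcal T_d}G=H(d).$$
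So $H\in\mathcal K(M)$. This proves (ii), and with it Theorem B. ∎

## 6. Hyperdescent

The proof of the next proposition is an induction over skeleta, in the spirit of [HTT, 7.2.3.6].

**Proposition 6.1.** *A Weiss sheaf of spaces $E$ on $\mathbb R^d$ with contractible stalks has a global section.*

*Proof.* A *level-$k$ cell* is a relatively open cell of the cubical grid of mesh $2^{-k}$. Let $P_k$ be the poset of open subsets of $\mathbb R^d$ that are finite unions of level-$k$ cells, and put $P=\bigcup_kP_k$.

For $B\in P_l$ and $k\le l$, let $c_kB$ be the union of the level-$k$ cells meeting $B$. This is the least element of $P_k$ containing $B$. It has at most as many level-$k$ cells as $B$ has level-$l$ cells.

Define a presheaf on $P$ by
$$\hat E(A)=\operatorname*{colim}_{U\supseteq\bar A}E(U).$$
Fix $n$. Let $\sigma(m,k)$ be the sieve in $P$ generated by the members of $P_k$ that lie in $(-n,n)^d$ and have at most $m$ cells. It is finitely generated, and $\sigma(m,l)\subseteq\sigma(m,k)$ for $l\ge k$.

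**Claim.** *Let $\tau\supseteq\sigma(m-1,k)$ be a sieve generated by finitely many members of $P_k$. Every section of $\hat E$ over $\tau$ extends to $\tau\cup\sigma(m,l)$ for some $l\ge k$.*

For $l\ge k$, call $B\in P_l$ *new at level $l$* if it lies in $(-n,n)^d$, has at most $m$ level-$l$ cells, and is not in $\tau$. Such a $B$ has exactly $m$ cells. So two distinct new sets of the same level have their intersection in $\tau$. It follows that the section can be extended over each of them independently.

Let $B$ be new and $A=c_kB$. Put $\partial A=\{A'\in P_k\cap\tau:A'\subseteq A\}$, a finite poset closed under intersection. The part of $\tau$ below $B$ is generated by the sets $A'\cap B$ with $A'\in\partial A$. So the space of extensions over $B$ is
$$\mathrm{Ext}(B)=\operatorname{fib}\Big(\hat E(B)\to\lim_{A'\in\partial A}\hat E(A'\cap B)\Big),$$
with the fibre taken over the given section.

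For $k\le j\le l$, the set $c_jB$ is new at level $j$, and there is a restriction map $\mathrm{Ext}(c_jB)\to\mathrm{Ext}(B)$. Suppose the claim fails, so that every level has a new set with empty $\mathrm{Ext}$. König's lemma gives new sets $B_k\supseteq B_{k+1}\supseteq\cdots$ with $c_lB_{l+1}=B_l$ and all $\mathrm{Ext}(B_l)$ empty.

The intersection $S=\bigcap_l\bar B_l$ has at most $m$ points. By compactness, $\operatorname{colim}_l\hat E(B_l)=E_S$, which is contractible. Likewise $\operatorname{colim}_l\hat E(A'\cap B_l)$ is the stalk at a subset of $S$, so it is contractible. Filtered colimits commute with finite limits, so $\operatorname{colim}_l\mathrm{Ext}(B_l)$ is contractible. This contradiction proves the claim.

Start with a section over $\{\emptyset\}$, which exists because $\hat E(\emptyset)=E_\emptyset$. For $n=1,2,\dots$ in turn, apply the claim with $m=1,\dots,n$. We obtain compatible sections over an increasing sequence of sieves, and hence a section over their union $\tau_\infty$.

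At every level, the open star of a finite set $S$ has at most $3^d|S|$ cells. So every finite set lies in a member of $\tau_\infty$. The natural map $\hat E\to E$ and Lemma 2.1 now give a point of $\lim_{\tau_\infty}E\simeq E(\mathbb R^d)$. ∎

**Proof of Theorem C.** The second countable open sets of finite dimension form a Weiss sieve on $X$. It therefore suffices to show that a stalkwise equivalence is an equivalence on each such set $U$.

By the Menger–Nöbeling theorem and local compactness, $U$ embeds as a closed subset of some $\mathbb R^d$. The pushforward of a Weiss sheaf $E$ on $U$ has stalk $E_{S\cap U}$ at $S$. So Proposition 6.1 holds on $U$.

Suppose $E$ has contractible stalks. Apply the proposition to $E$ and to the fibres of the diagonals $E\to E^{S^r}$ over global sections. This shows that $E(U)$ is nonempty and that every map $S^r\to E(U)$ is null. So $E(U)$ is contractible. Applying this to the fibres of a stalkwise equivalence proves the first assertion.

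For the second, let $y$ be the Yoneda embedding of $O(X)$. The hypothesis says that $\operatorname{colim}_j y(u(j))\to y(U)$ is a stalkwise equivalence of presheaves. Stalks preserve colimits and invert inclusions of Weiss sieves, so they are unchanged by sheafification. Hence this map becomes an equivalence after sheafification. Now map it into the Weiss sheaves $\mathrm{Map}(F(-),c)$, for all objects $c$. ∎

## 7. Constructible factorization algebras

A *conical space* (a CS set in the sense of Siebenmann [S]) is a metrizable space with an exhaustive filtration by closed sets $\emptyset=X_{-1}\subseteq X_0\subseteq\cdots$ satisfying the following condition. Each point of $X_k\setminus X_{k-1}$ has an open neighbourhood filtered homeomorphic to $\mathbb R^k\times cL$, where $cL$ is the open cone on a compact, finitely filtered space. The $j$-th filtration step of this model is empty for $j<k$, and is $\mathbb R^k\times c(L_{j-k-1})$ for $j\ge k$.

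Such a neighbourhood $D$ is a *disk of index $k$*. Its *core* is $D\cap X_k\cong\mathbb R^k$. An inclusion of disks is *central* if the indices agree.

Conical spaces are closed under products and satisfy the hypothesis of Theorem C. They include topological manifolds, locally finite simplicial complexes, and conically smooth spaces filtered by the dimension of strata.

A factorization algebra is *constructible* if it inverts central inclusions. One on $X\times Y$ is *constructible along $X$* if each $F(-\times V)$ is constructible. Let $\mathbb E_X$ be the ∞-operad obtained from the full suboperad of disks in $\mathrm{Disj}_X$ by inverting the central inclusions. For unstratified $\mathbb R^n$ this is $\mathbb E_n$ [HA, §5.4.5].

A *disk basis* is a set $\mathfrak B$ of disks such that every point lies in the core of arbitrarily small members. Let $\mathfrak B(U)$ be the poset of finite disjoint unions of members of $\mathfrak B$ inside $U$. An inclusion in $\mathfrak B(U)$ is *central* if it is bijective on components and central on each. By Theorem C, every Weiss cosheaf satisfies
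$$F(U)\simeq\operatorname*{colim}_{\mathfrak B(U)}F.\tag{3}$$
In particular, equivalences of factorization algebras are detected on $\mathfrak B$.

Let $C(U)$ be the space of unordered finite configurations in the topological disjoint union of the strata of $U$, with different cardinalities in different components.

**Lemma 7.1.** *$C$ takes central inclusions to weak equivalences.*

*Proof.* The functor $C$ takes finite disjoint unions to products, so consider disks $D\subseteq D'$. Centre both charts at a point $x$ of the core of $D$.

Apply the radial map $r\mapsto r/(1+tr)$ in both factors of the chart of $D$. This is a stratum-preserving isotopy of embeddings that starts at the identity. Its images $D_t$ form a neighbourhood basis at $x$. So $C(D_t)\to C(D)$ is an equivalence, and likewise for $D'$. Choose $D_s\subseteq D'_t\subseteq D\subseteq D'$ and apply two-out-of-six. ∎

We use Lurie's Seifert–van Kampen theorem [HA, A.3.1], as in [HA, §5.4.5]. It says that $\operatorname{hocolim}\chi\simeq T$ for any $\chi:\mathcal J\to O(T)$ such that $\{j:x\in\chi(j)\}$ is weakly contractible for every $x\in T$. It implies that $C$ is a Weiss cosheaf of spaces. Since colimits of spaces are universal, so is
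$$\Phi_z(U)=\operatorname{hofib}_z(C(U)\to C(X))\qquad(z\in C(X)).$$

**Proposition 7.2.** *Let $\mathcal C$ be cocomplete, and let $A:\mathfrak B(X)\to\mathcal C$ invert central inclusions. Its left Kan extension to $O(X)$ is an iterated colimit of functors $\Phi_z\otimes c$ with $c\in\mathcal C$. In particular, it is a Weiss cosheaf, and it inverts all central inclusions of disks, whether or not they belong to $\mathfrak B$.*

*Proof.* Let $\mathfrak W(U)\subseteq\mathfrak B(U)$ be the wide subcategory of central inclusions. For $D\in\mathfrak W(U)$, let $\chi(D)\subseteq C(U)$ be the set of configurations consisting of one point in the core of each component. It is open and contractible. For a fixed configuration, the $D$ whose $\chi(D)$ contains it form a cofiltered poset. So $|\mathfrak W(U)|\simeq C(U)$, naturally in $U$.

Let $i:\mathfrak W(X)\to\mathfrak B(X)$ be the inclusion. A functor $L$ on $\mathfrak W(X)$ that inverts all morphisms is a local system on $C(X)$. Its left Kan extension to $O(X)$ is
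$$U\mapsto\operatorname*{colim}_{C(U)}L\simeq\operatorname*{colim}_{z\in C(X)}\Phi_z(U)\otimes L(z).\tag{4}$$
By Lemma 7.1, $i^*i_!L$ is again a local system.

The functor $i^*$ is conservative and preserves colimits. So $A$ is the realization of its bar resolution $(i_!i^*)^{\bullet+1}A$. Each term has the form $i_!L$ for a local system $L$. Now Kan extend to $O(X)$ and apply (4). ∎

**Corollary 7.3.** *Let $\mathcal V$ be arbitrary.*

1. *Restriction identifies $\mathrm{Fact}^c(X)$ with the algebras over the full suboperad on $\mathfrak B$ that invert central inclusions.*
2. *A factorization algebra that inverts the central inclusions in $\mathfrak B$ is constructible.*
3. *External and pointwise tensor products of constructible factorization algebras are constructible factorization algebras.*

*Proof.* Disks are nonempty and connected. So for this suboperad, (1) is the colimit over $\mathfrak B(W)$, and $\mathfrak B(W\sqcup W')=\mathfrak B(W)\times\mathfrak B(W')$. Thus $\iota_!A$ is multiplicative. If $A$ inverts central inclusions, then $\iota_!A$ is a constructible factorization algebra by Proposition 7.2. By (3), $\iota_!\iota^*F\simeq F$ for every factorization algebra $F$. This proves parts 1 and 2.

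By (3), an external product is left Kan extended from finite disjoint unions of disks in $X\sqcup Y$. So Proposition 7.2 applies to it. Pushing forward along the fold map gives descent for the pointwise product, which is clearly multiplicative and constructible. ∎

Conically smooth disks form a disk basis, and an inclusion of such disks is central exactly when they are abstractly isomorphic [AFT, §4.3]. By part 2, our notion of constructibility agrees with that of [KSW] and [CŠ].

**Proof of Theorem D(1).** Apply Corollary 7.3(1) to the basis of all disks. Gluing follows from Proposition 4.1 and Corollary 7.3(3). The glued algebra is constructible by Corollary 7.3(2), applied to the disks subordinate to the cover. ∎

By Corollary 7.3(3), the equivalence of D(1) is symmetric monoidal. It therefore gives, for every $\mathcal V$, an equivalence
$$\{\text{bialgebras with all }F(-,V)\in\mathrm{Fact}^c(X)\}\simeq\mathrm{Alg}_{\mathbb E_X}(\mathrm{Alg}_{\mathrm{Disj}_Y}(\mathcal V)).\tag{5}$$
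For such an $F$, multiplicativity and constructibility in $Y$ assert that certain maps in $\mathrm{Fact}^c(X)$ are invertible. They can therefore be tested on disks of $X$.

Moreover, by (3), each $F(U,-)$ is a colimit of finite tensor products of functors $F(D,-)$ with $D$ a disk. So Weiss descent in $Y$ can also be tested on disks of $X$, whenever Corollary 3.2 or Corollary 7.3(3) applies to these products.

**Proof of Theorem D(2).** By the preceding remarks, (5) identifies $\mathrm{Alg}_{\mathbb E_X}(\mathrm{Fact}(Y))$ with the objects $F\in\mathrm{Fact}(X;\mathrm{Fact}(Y))$ that are constructible in the first variable. By Theorem B, it remains to show that these are jointly Weiss.

View $F$ as a functor from $O(X)$ to the cocomplete ∞-category of Weiss cosheaves on $Y$. By (3) and Proposition 7.2, it is an iterated colimit of functors
$$(U,V)\mapsto\Phi_z(U)\otimes G(V),$$
with $G$ a Weiss cosheaf on $Y$. These are jointly Weiss by Theorem 3.1, applied to the action of spaces on $\mathcal V$. ∎

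**Proof of Theorem D(3).** Products of disks form a disk basis of $X\times Y$. Their central inclusions are the products of central inclusions. So there is a bifunctor $\mathbb E_X\times\mathbb E_Y\to\mathbb E_{X\times Y}$. It is essentially surjective on colours, since every disk contains a product disk centrally. We claim that
$$\mathrm{Alg}_{\mathbb E_{X\times Y}}(\mathcal O)\to\mathrm{Alg}_{\mathbb E_X}(\mathrm{Alg}_{\mathbb E_Y}(\mathcal O))\tag{6}$$
is an equivalence for every ∞-operad $\mathcal O$.

First let $\mathcal O=\mathcal V$ be compactly assembled. By Corollary 7.3(2), $F\in\mathrm{Fact}(X\times Y)$ is constructible exactly when it inverts central inclusions of product disks. By (3) on $Y$, this holds exactly when $F$ is constructible along $X$ and $F(D\times-)$ is constructible for every disk $D$. So (6) is an equivalence by D(1) and D(2).

Any small $\mathcal O$ is a full suboperad of presheaves on its monoidal envelope, under Day convolution [HA, §2.2.4 and 4.8.1.12]. That ∞-category is compactly generated. By essential surjectivity on colours, an $\mathbb E_{X\times Y}$-algebra in it takes values in $\mathcal O$ exactly when its image under (6) does. So (6) is an equivalence for $\mathcal O$, and $\mathbb E_X\otimes\mathbb E_Y\simeq\mathbb E_{X\times Y}$.

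For arbitrary $\mathcal V$, combine (6) with D(1), with (5), and with the remarks following (5). ∎

## 8. Counterexamples

### Proof of Theorem E(1)

The example is inspired by Isbell's observation that the localic product $\mathbb Q\times\mathbb Q$ is not spatial.

For a probability measure $\mu$ on $\mathbb R$, let $m_\mu(r)$ be the supremum of the masses of closed intervals of length $r$. Call a pair $(U,V)$ of open sets *thick* if there are probability measures $\mu,\nu$, compactly supported in $U,V$, and a constant $c<2$ with
$$m_\mu(r)\,m_\nu(r)\le c\sqrt r\qquad\text{for all }r>0.$$
Otherwise call the pair *thin*. We need three facts.

*The pair $(\mathbb R,\mathbb R)$ is thick.* Use Lebesgue measure on $[0,1]$ twice.

*Thin pairs form a Weiss sieve on $\mathbb R\sqcup\mathbb R$.* Measures on the $\varepsilon$-neighbourhoods of nonempty finite sets $S,T$ satisfy $m_\mu(2\varepsilon)m_\nu(2\varepsilon)\ge1/(|S||T|)$. So these neighbourhoods form a thin pair for small $\varepsilon$.

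*If $(U,V)$ is thick, either one of the two measures can be chosen with finite support.* Convolve $\nu$ with the uniform measure on a tiny interval. This keeps its support in $V$, does not increase $m_\nu$, and gives $m_\nu(r)\le\sqrt r$ for $r$ below some $r_0>0$. Then move the mass of $\mu$ by at most $\delta$ onto a finite subset of its support. For $r\ge r_0$, the new product is at most
$$c\sqrt{r+2\delta}\le c\sqrt{1+2\delta/r_0}\,\sqrt r.$$
The constant is below $2$ for small $\delta$.

Let $\mathcal M$ be the category of finite disjoint unions of open subsets of $\mathbb R$, with open embeddings over $\mathbb R$ as morphisms. It is symmetric monoidal under disjoint union. Let $\mathcal X_0$ be the ∞-topos of Weiss sheaves on $\mathcal M$, with sheafified Yoneda functor $y$.

For a Weiss sieve $\sigma$ on $M$, Lemma 2.1 gives $\operatorname{colim}_{A\in\sigma}y(A\sqcup N)\simeq y(M\sqcup N)$. So Day convolution descends to $\mathcal X_0$, and $U\mapsto y(U)$ is a factorization algebra on $\mathbb R$.

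The tensor product $\mathcal X=\mathcal X_0\otimes\mathcal X_0$ is presentably symmetric monoidal. Its underlying ∞-category is the ∞-topos of presheaves on $\mathcal M\times\mathcal M$ that are sheaves in each variable [HA, §4.8.1]. The two copies of $y$ give $\mathcal X$-valued factorization algebras $F,G$ on $\mathbb R$. The object $F(U)\otimes G(V)$ corepresents evaluation at $(U,V)$.

Let $\Lambda(M,N)$ be a point if the images of $M$ and $N$ in $\mathbb R$ form a thin pair, and empty otherwise. By the third fact, $\Lambda$ is a sheaf in each variable. It is thus a subterminal object of $\mathcal X$. Consider the map
$$Q=\operatorname*{colim}_{(U,V)\text{ thin}}F(U)\otimes G(V)\longrightarrow Q'=F(\mathbb R)\otimes G(\mathbb R).$$
Its source maps to $\Lambda$ and its target does not. So on the closed subtopos complementary to $\Lambda$, the object $Q$ becomes initial and $Q'$ does not. In an ∞-topos, the free $k$-module on a non-initial object is nonzero. Hence $k[Q]\to k[Q']$ is not an equivalence in $\mathcal V=\mathcal X\otimes D(k)$.

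Thus the external product of the factorization algebras $k[F]$ and $k[G]$ is not a Weiss cosheaf. Placed on two disjoint open intervals, they do not glue. The Weiss sieve $\{U:(U,U)\text{ thin}\}$ shows in the same way that their pointwise tensor product is not a Weiss cosheaf. ∎

### Proof of Theorem E(2)

For an open interval $H$, let $\Gamma(H)$ be the group of functions $\mathbb R\to\mathbb Z$ spanned by the indicators of intervals $[a,b)$ with dyadic endpoints and $[a,b]\subseteq H$. Put
$$A(U,V)=\bigoplus_{I\in\pi_0U,\ J\in\pi_0V}\Gamma(I+J).$$
Addition makes the underlying sets a bialgebra in spaces. It is multiplicative in each variable.

*It is a Weiss cosheaf in each variable.* By symmetry, fix $V$. Weiss cosheaves of spaces are closed under filtered colimits, and under finite products by Corollary 3.2. So we may assume that $V=(c,d)$ is a bounded interval.

Then $A(-,V)$ is the increasing union of the subfunctors $A_N$ spanned by the dyadic grid intervals $e=[a,b]$ of length $2^{-N}<d-c$. For an open interval $I$, we have $e\subseteq I+V$ exactly when $I$ meets $K_e=[b-d,\,a-c]$. Let $\rho_e:\mathbb R\to K_e\subseteq\mathbb R$ be the nearest-point retraction. Then
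$$A_N(U)=\bigoplus_e\mathbb Z[\pi_0(U\cap K_e)]=\bigoplus_e\mathbb Z[\pi_0(\rho_e^{-1}U)].$$
The space-valued functor $U\mapsto\mathbb Z[\pi_0U]$ is left Kan extended from finite disjoint unions of intervals, since finite unions of components of $U$ are cofinal among these. It is therefore a Weiss cosheaf by Proposition 7.2. So $A_N$ is a filtered colimit of finite products of pushforwards of a Weiss cosheaf, and is itself one.

*It is not jointly Weiss.* The pairs for which $U+V$ has Lebesgue measure less than $1$ form a Weiss sieve on $\mathbb R\sqcup\mathbb R$. For no such pair is the indicator of $[0,1)$ in the image of $A(U,V)\to A(\mathbb R,\mathbb R)$. So the descent map is not surjective on $\pi_0$.

For the linearization $k[A]$, the same descent map is not surjective on $H_0$. Thus $A$ and $k[A]$ lie in $\mathrm{Fact}(\mathbb R;\mathrm{Fact}(\mathbb R))$, but neither comes from $\mathbb R^2$. ∎

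## References

[A] K. Arakawa, *A context for manifold calculus*, arXiv:2403.03321.

[AB] D. Ayala, E. Berry, *Additivity of factorization algebras*, preprint, 2023.

[AFT] D. Ayala, J. Francis, H. L. Tanaka, *Local structures on stratified spaces*, Adv. Math. 307 (2017).

[B] E. Berry, *Additivity of factorization algebras & the cohomology of real Grassmannians*, PhD thesis, Montana State University, 2021.

[CG] K. Costello, O. Gwilliam, *Factorization algebras in quantum field theory*, vol. 1, Cambridge University Press, 2017.

[CŠ] V. Carmona, A. Švraka, *Additivity of constructible factorization algebras over manifolds with corners*, arXiv:2510.26504.

[G] G. Ginot, *Notes on factorization algebras, factorization homology and applications*, arXiv:1307.5213.

[GHN] D. Gepner, R. Haugseng, T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, Doc. Math. 22 (2017).

[HA] J. Lurie, *Higher Algebra*, 2017.

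[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[KSW] E. Karlsson, C. Scheimbauer, T. Walde, *Assembly of constructible factorization algebras*, arXiv:2403.19472.

[M] T. Matsuoka, *Descent properties of topological chiral homology*, Münster J. Math. 10 (2017).

[S] L. Siebenmann, *Deformation of homeomorphisms on stratified sets*, Comment. Math. Helv. 47 (1972).

[SSS] C. Scheimbauer, P. Steffens, W. Stewart, *On dualizability and invertibility in the higher Morita category*, arXiv:2607.16953.
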